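# Exact contraction rates for adaptive $p$-exponential priors, and adaptation over Besov spaces without logarithmic loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agapiou and Savva proved that empirical and hierarchical Bayes posteriors built on $p$-exponential priors adapt over $B^\beta_{qq}$, $1\le p\le q<2$, with a logarithmic loss when $p<q$. We determine the contraction rate of the same procedures up to constants, at every nonzero truth and uniformly on every Besov ball with $\beta>(1/q-1/2)_+$, for all $0<p<2$. The logarithmic loss for $p<q$ is not real, and the range of adaptation is larger than was known. For $p>q$ the procedures are polynomially suboptimal. The upper bounds do not need log-concavity. They show that a Student or horseshoe series prior with one random scale attains the exact minimax rate on all these balls simultaneously.

## 1. Introduction

We observe the white noise model in sequence form,
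$$X_\ell=\theta_{0,\ell}+n^{-1/2}Z_\ell,\qquad \ell\ge1,$$
where $\theta_0\in\ell_2$ and the $Z_\ell$ are independent standard normal variables. The loss is the $\ell_2$ norm $\|\cdot\|$. We consider the priors
$$\theta_\ell=\tau\,\ell^{-1/2-\alpha}\xi_\ell,\qquad \xi_\ell\ \text{i.i.d. with density } f. \tag{1}$$
The prior is *$p$-exponential* if $f(u)\propto e^{-|u|^p/p}$. The scale $\tau>0$ and the regularity $\alpha\in[\underline\alpha,\bar\alpha]$ are chosen by marginal likelihood or given a hyperprior. The minimax rate over a ball of $B^\beta_{qr}$, for $\beta>(1/q-1/2)_+$, is $n^{-\beta/(1+2\beta)}$ [9].

### Previous results

Building on [2], Agapiou and Savva [1, Theorem 2.5] proved the following. If $1\le p\le q<2$ and $\underline\alpha+1/p<\beta<\bar\alpha+1/p$, both posteriors contract over balls of $B^\beta_{qq}$ at the rate
$$M_n\,n^{-\beta/(1+2\beta)}(\log n)^{\frac{q-p}{pq(1+2\beta)}},\qquad M_n\to\infty. \tag{2}$$
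They give no lower bounds on the contraction rate. They leave open whether $p\le q$ is necessary and whether both hyperparameters must be tuned.

The closest other results are these.

* For Gaussian priors, two-sided rates at a given truth are in [14, 15]. Gaussian priors are suboptimal for $q<2$ [3].
* For Laplace priors on $B^\beta_{11}$, adaptation in density estimation is proved in [11], and non-adaptive priors are studied in [8].
* Agapiou, Castillo and Egels [6] allow $p<1$, with deterministic hyperparameters. They prove upper bounds for fractional posteriors over hyperrectangles and Sobolev balls, a lower bound at a least favourable truth, and adaptation up to logarithms as $p\to0$.
* Heavy-tailed series priors with deterministic scales adapt over Besov balls up to logarithms [4, 5]. As noted in [5], a logarithmic loss is unavoidable for such separable procedures.
* Exact minimax adaptation over Besov balls is known for different priors, which select nonzero coefficients separately at each resolution level. See [12] for point estimators and [10] for posteriors.

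### What is new

1. Theorem 1 gives an explicit formula, with matching upper and lower bounds, for the rate of the procedures of [1] at every $\theta_0\neq0$.
2. Theorem 2 gives their exact worst-case rate on Besov balls, including the logarithmic factors in all boundary cases.
3. Corollary 3 removes both $M_n$ and the logarithm from (2), on a larger range of parameters. It also answers the two questions above for these procedures.
4. Theorem 4 gives exact minimax adaptation over the whole Besov scale for heavy-tailed series priors with a single tuned scale.

The proofs use no tests, sieves or entropy bounds. We instead bound tilted marginal likelihoods uniformly in the hyperparameters.

## 2. Setting and results

### Parametrisation

Put $a=\alpha+1/2$ and
$$A=[a_-,a_+]=[\underline\alpha+\tfrac12,\bar\alpha+\tfrac12],\qquad 0<\underline\alpha\le\bar\alpha<\infty .$$
The set $A$ may be a single point, in which case only $\tau$ is tuned. Define
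$$x=\sqrt n\,\theta_0,\qquad k=(\sqrt n\,\tau)^{1/a},\qquad \sigma_\ell=(k/\ell)^a .$$
Under (1), $\sqrt n\,\theta_\ell=\sigma_\ell\xi_\ell$. We index the prior by $\lambda=(a,k)\in\Lambda=A\times(0,\infty)$.

Given $\lambda$, the posterior $\Pi_\lambda(\cdot\mid X)$ is the product of the coordinatewise posteriors. The marginal likelihood is
$$\bar m(\lambda)=\prod_\ell \mathbb E\exp\big(\sqrt nX_\ell\sigma_\ell\xi-\sigma_\ell^2\xi^2/2\big).$$
Throughout, $\mathbb E$ and $\mathbb P$ refer to $\xi\sim f$, while $E$ is expectation over the data.

For $0<p\le2$ put
$$\delta=\frac1p-\frac12,\qquad k_n(a)=n^{1/(2a+2/p)},\qquad \Lambda_n=\{(a,k):a\in A,\ k_n(a)\le k\le n\}.$$
In the original coordinates, $\Lambda_n$ is given by $n^{-1/(2+p+2\alpha p)}\le\tau\le n^\alpha$. This is the candidate set of [1].

### The procedures

We write $\Pi(\cdot\mid X)$ for either of the following.

**(EB)** The posterior $\Pi_{\hat\lambda}(\cdot\mid X)$, where $\hat\lambda\in\Lambda$ is measurable and $\bar m(\hat\lambda)\ge\frac12\sup_{\Lambda_n}\bar m$. This covers maximum marginal likelihood over any set between $\Lambda_n$ and $\Lambda$.

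**(HB)** The posterior under a hyperprior $H$ on $\Lambda$ with two properties. First, unless $A$ is a point, $a$ has a density bounded below on $A$. Second, the conditional density of $\tau$ satisfies
$$\pi(\tau\mid a)\ge c\exp\{-C(\tau^{-p}+\tau^{1/a})\}\qquad\text{for }\tau\ge n^{-1/(2+2ap)}.$$
The hyperprior may depend on $n$, but the constants in these bounds may not. This covers [1, Assumption 2.1(i), (iii)]. It also covers a fixed half-Cauchy prior on $\tau$.

### Conditions on $f$

**(F)** The density $f$ is even. On $(0,\infty)$ it is positive, finite and nonincreasing. The function $y\mapsto\log f(e^y)$ is concave, and $\mathbb E|\xi|^\nu<\infty$ for some $\nu\in(1/a_-,2]$.

**(T$_p$)** $f(u)\ge c\,e^{-C|u|^p}$ for all $u$.

The $p$-exponential density satisfies both conditions, with $\nu=2$, for every $p\in(0,2]$.

Positive constants $c,C$ may change from line to line. They depend on $f,p,A$ and the constants in (HB). In statements about Besov balls they also depend on the ball. They do not depend on $n$, nor on $\theta_0$ unless we say so.

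### The rate at a given truth

Define
$$\phi(x,\sigma)=\min\{x^2,|x/\sigma|^p\},\qquad \Phi(a,k)=k+\sum_{\ell\ge1}\phi(x_\ell,\sigma_\ell),$$
$$R_n=\inf_{a\in A,\ k\ge1}\Phi(a,k),\qquad \bar R_n=\inf_{\Lambda_n}\Phi .$$
Then $1\le R_n\le\bar R_n<\infty$. The sum in $\Phi$ is nonincreasing in $k$.

**Theorem 1.** *Let $0<p\le2$.*

*(a) Under (F) and (T$_p$), for all $n\ge1$, $\theta_0\in\ell_2$ and $y\ge0$,*
$$E\,\Pi\big(n\|\theta-\theta_0\|^2>C(\bar R_n+y)\mid X\big)\le Ce^{-y}.$$
*In particular, $E\int\|\theta-\theta_0\|^2\,d\Pi(\theta\mid X)\le C\bar R_n/n$.*

*(b) Let the prior be $p$-exponential. For every $D\ge1$ there are $c_D,C_D>0$ such that, whenever $\bar R_n\le DR_n$,*
$$E\,\Pi\big(n\|\theta-\theta_0\|^2\le c_DR_n\mid X\big)\le C_De^{-R_n}.$$

*(c) For each fixed $\theta_0\ne0$, we have $\sup_n\bar R_n/R_n<\infty$ and $R_n\to\infty$.*

Thus, for a $p$-exponential prior and any $\theta_0\neq0$, the posterior concentrates on a shell around $\theta_0$ whose inner and outer radii are both of order $\sqrt{R_n/n}$.

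### Besov balls

Let $0<q,r\le\infty$, $L>0$ and $\beta>(1/q-1/2)_+$. Put
$$\gamma=\beta+\tfrac12-\tfrac1q>0,\qquad I_j=\{2^j,\dots,2^{j+1}-1\},\qquad e_j(\theta)=2^{j\gamma}\|(\theta_\ell)_{\ell\in I_j}\|_q .$$
The Besov ball is $B^\beta_{qr}(L)=\{\theta:\|(e_j(\theta))_{j\ge0}\|_r\le L\}$. For $r=q$ this norm is equivalent to the one in [1].

Let $a_*$ be the point of $A$ nearest to $\gamma$, and let $s=a_*+\delta$. Define $b$ and $t$ by
$$b=\min\Big\{\beta,\ s,\ \frac{\gamma s}{a_*}\Big\},\qquad \frac1t=\frac12+\frac{b\delta}{s}. \tag{3}$$
We say there is a *tie* if at least two of the three entries attain the minimum. Put $\eta=(1/t-1/r)_+$ if there is a tie, and $\eta=0$ otherwise. Finally, let
$$\varepsilon_n=n^{-b/(1+2b)}(\log n)^{\eta/(1+2b)} .$$

**Theorem 2.** *Let $0<p<2$, and let $n$ be sufficiently large.*

*(a) Under (F) and (T$_p$), uniformly over $\theta_0\in B^\beta_{qr}(L)$,*
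$$E\,\Pi(\|\theta-\theta_0\|>C\varepsilon_n\mid X)\le Ce^{-n\varepsilon_n^2},\qquad E\int\|\theta-\theta_0\|^2\,d\Pi(\theta\mid X)\le C\varepsilon_n^2 .$$

*(b) For the $p$-exponential prior there is $\theta_0\in B^\beta_{qr}(L)$, depending on $n$, such that*
$$E\,\Pi(\|\theta-\theta_0\|\le c\,\varepsilon_n\mid X)\le Ce^{-cn\varepsilon_n^2}.$$

**Corollary 3.** *For the $p$-exponential prior with $0<p<2$, the exact rate $\varepsilon_n$ behaves as follows.*

*(i) If $q>p$, then $\varepsilon_n=n^{-\beta/(1+2\beta)}$ for every $r$, provided that*
$$\frac{(1/q-1/2)_+}{1/p-1/2}\Big(\underline\alpha+\frac1p\Big)<\beta<\bar\alpha+\frac1p. \tag{4}$$

*(ii) If $q=p$ and $\underline\alpha+1/p\le\beta\le\bar\alpha+1/p$, then*
$$\varepsilon_n=n^{-\beta/(1+2\beta)}(\log n)^{(1/p-1/r)_+/(1+2\beta)}.$$
*For $q=p$ and any other $\beta$, the rate is polynomially slower than minimax.*

*(iii) If $q<p$, then $b\le\beta-(1/q-1/p)$. The rate is polynomially slower than minimax for every choice of $[\underline\alpha,\bar\alpha]$.*

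The fraction in (4) is less than one. So (i) and (ii) give the minimax rate, with a fixed constant in place of $M_n$ and no logarithm, in every case covered by (2).

The interval (4) is nonempty even when $\underline\alpha=\bar\alpha$. Hence tuning $\tau$ alone gives adaptation over an interval of smoothness values when $q>p$. By (ii), it does not when $q=p$. By (iii), the condition $p\le q$ is necessary.

Two further cases of Theorem 2 are of interest.

* For $q=r=2$, $p<2$ and fixed $\alpha$, it shows that the three Sobolev rates of [1, Theorem 2.2] are sharp. It also removes the lower restriction on $\beta$ imposed there.
* On $B^1_{1\infty}$, which contains the functions of bounded variation, Laplace priors have the exact rate $n^{-(1+\underline\alpha)/(3+4\underline\alpha)}$. Every $p<1/(1+\underline\alpha)$ gives the minimax rate $n^{-1/3}$.

### Heavy tails

**Theorem 4.** *Fix $\alpha$. Suppose that $f$ satisfies (F), and satisfies (T$_p$) for every $p>0$. Give $\tau$ the half-Cauchy prior, or choose it to maximise the marginal likelihood over $\tau>0$ up to a factor $2$. Then both bounds of Theorem 2(a) hold with*
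$$\varepsilon_n=n^{-\beta/(1+2\beta)}$$
*for all $0<q,r\le\infty$, $L>0$ and $\beta>(1/q-1/2)_+$.*

*This applies to the Student density with $d$ degrees of freedom if $\alpha>(1/d-1/2)_+$, and to the horseshoe density if $\alpha>1/2$.*

The hierarchical prior in Theorem 4 does not depend on $n$, is not truncated, and has no point masses.

## 3. Uniform bounds on tilted marginal likelihoods

Assume (F) throughout this section. For scalars $x\in\mathbb R$ and $\sigma>0$, write $V=\sigma\xi-x$. By symmetry,
$$\mathbb P(|V|\ge\sigma+|x|)\ge\tfrac12\mathbb P(|\xi|\ge1)>0. \tag{5}$$

For $\kappa>0$ define
$$w_\kappa(z;x,\sigma)=\mathbb E\,e^{zV-\kappa V^2},\qquad \chi_\kappa(\sigma)=-\log\mathbb E\,e^{-\kappa\sigma^2\xi^2}.$$
Let $Q_\sigma$ be the probability measure on $(0,\infty)$ with density proportional to $e^{-\kappa u^2}f(u/\sigma)$. Expanding the square and using symmetry gives
$$w_\kappa(z;x,\sigma)=e^{-zx-\kappa x^2-\chi_\kappa(\sigma)}\int\cosh\big((z+2\kappa x)u\big)\,Q_\sigma(du). \tag{6}$$

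**Lemma 5.** *We have $0\le\sigma\chi_\kappa'(\sigma)\le C_\kappa\min(1,\sigma^\nu)$, and hence $\chi_\kappa(\sigma)\le C_\kappa\sigma^\nu$. Moreover, for $\sigma\le\bar\sigma$ and all $z,x$,*
$$w_\kappa(z;x,\sigma)\le e^{\chi_\kappa(\bar\sigma)-\chi_\kappa(\sigma)}\,w_\kappa(z;x,\bar\sigma).$$

*Proof.* Differentiation gives
$$\sigma\chi_\kappa'(\sigma)=\frac{2\kappa\,\mathbb E[\sigma^2\xi^2e^{-\kappa\sigma^2\xi^2}]}{\mathbb E\,e^{-\kappa\sigma^2\xi^2}}\ge0 .$$
For $\sigma\le1$ the denominator is bounded below. The numerator is at most $C_\kappa\sigma^\nu$, because $u^2e^{-\kappa u^2}\le C_\kappa|u|^\nu$.

The function $\sigma e^{-\chi_\kappa(\sigma)}=\int e^{-\kappa u^2}f(u/\sigma)\,du$ is nondecreasing in $\sigma$. Hence $\sigma\chi_\kappa'(\sigma)\le1$ for all $\sigma$. The bound on $\chi_\kappa$ follows by integration from $0$.

Concavity of $\log f(e^y)$ implies that $f(u/\bar\sigma)/f(u/\sigma)$ is nondecreasing in $u>0$. So $Q_{\bar\sigma}$ stochastically dominates $Q_\sigma$, and the integral in (6) is nondecreasing in $\sigma$. ∎

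Define
$$W_\kappa(\lambda)=\prod_\ell w_\kappa(Z_\ell;x_\ell,\sigma_\ell),\qquad S_\kappa=\sup_{\lambda\in\Lambda}W_\kappa(\lambda).$$
We work on the almost sure event that $\langle Z,x\rangle=\sum Z_\ell x_\ell$ converges. The integral in (6) is at least $1$, and $\sum\sigma_\ell^\nu<\infty$. So on this event every product converges in $(0,\infty]$.

By Fatou's lemma and independence, the expectation of a power of $W_\kappa(\lambda)$ can be bounded factor by factor. Expectations of $S_\kappa$ may be read as outer expectations, since we only use the measurable majorant in the next lemma.

**Lemma 6.** *For $\kappa,\epsilon>0$ there are a countable set $\mathcal N\subset A\times[1,\infty)$ and a constant $C$, depending only on $\kappa,\epsilon,f,A$, such that*
$$S_\kappa\le C\sup_{(a,k)\in\mathcal N}e^{\epsilon k}W_\kappa(a,k),\qquad \sum_{(a,k)\in\mathcal N}e^{-ck}<\infty\quad\text{for every }c>0 .$$

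*Proof.* Fix $h\in(0,1)$. Let $\mathcal N$ consist of $(a_-,1)$ and the points
$$(\bar a,\bar k)=(\bar a,e^{ih/\bar a}),\qquad i=1,2,\dots,\quad \bar a\in A\cap\{a_-+jh/i:j=0,1,\dots\}.$$
There are $O(i/h)$ points with index $i$, and each has $\bar k\ge e^{ih/a_+}$. This gives the summability.

Take $(a,k)\in\Lambda$. If $k\le1$, then $\sigma_\ell\le\ell^{-a_-}$. Since $\sum\chi_\kappa(\ell^{-a_-})<\infty$, Lemma 5 gives $W_\kappa(a,k)\le CW_\kappa(a_-,1)$.

If $k>1$, choose the point of $\mathcal N$ with $e^{(i-1)h}<k^a\le e^{ih}$ and $\bar a\le a<\bar a+h/i$. Its scales are $\bar\sigma_\ell=e^{ih}\ell^{-\bar a}$. Since $\log\bar k\le2i$,
$$0\le\log(\bar\sigma_\ell/\sigma_\ell)\le h+(h/i)\log\ell\le h\big(3+\log_+(\ell/\bar k)\big).$$
By Lemma 5 and $a_-\nu>1$,
$$\sum_\ell\big[\chi_\kappa(\bar\sigma_\ell)-\chi_\kappa(\sigma_\ell)\big]\le C_\kappa h\sum_\ell\big(3+\log_+(\ell/\bar k)\big)\min\{1,(\bar k/\ell)^{a_-\nu}\}\le C_\kappa'h\bar k,$$
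where $C'_\kappa$ does not depend on $h$. Choose $h\le\epsilon/C_\kappa'$ and apply Lemma 5 to each factor. ∎

The next proposition replaces the usual testing and entropy conditions. Its bound does not depend on the truth. Fractional moments of marginal likelihoods are a classical tool in posterior asymptotics; see, for example, [16].

**Proposition 7.** *There are $\epsilon_0\in(0,1/2)$ and $C$ such that $E\,S_{1/2-\epsilon_0}^{1/2}\le C$ for every $x\in\ell_2$.*

*Proof.* Fix $\rho\in(1/2,1)$ with $\rho\nu a_->1$, and fix $\kappa_0\in(\rho/2,1/2)$. For scalars $x,\sigma$ and a standard normal $Z$, let
$$F(\kappa)=\log E\,w_\kappa(Z;x,\sigma)^\rho .$$
Two applications of Hölder's inequality show that $F$ is convex. We bound it at $1/2$ and at $\kappa_0$, and then interpolate.

*Step 1: we show that*
$$F(1/2)\le-c\big[\min(1,x^2)+\mathbf 1_{\{\sigma\ge1\}}\big]. \tag{7}$$
The function $w_{1/2}$ is the density of the law of $Z+V$ with respect to that of $Z$, where $Z$ and $V$ are independent. Let $\Delta$ be the total variation distance between these laws. Le Cam's inequality gives $Ew_{1/2}^{1/2}\le(1-\Delta^2)^{1/2}$. Since $Ew_{1/2}=1$, Hölder's inequality gives
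$$Ew_{1/2}^\rho\le\big(Ew_{1/2}^{1/2}\big)^{2(1-\rho)}\le e^{-(1-\rho)\Delta^2}.$$
The law of $Z+V$ is symmetric about $-x$, so
$$\Delta\ge|P(Z>-x)-\tfrac12|\ge c\min(1,|x|).$$
Also, $P(|Z+v|\le1)$ is strictly decreasing in $|v|$. For $\sigma\ge1$, (5) therefore gives
$$\Delta\ge P(|Z|\le1)-P(|Z+V|\le1)\ge c.$$
This proves (7).

*Step 2: we show that*
$$F(\kappa_0)\le C\big[\min(1,x^2)+\min(1,\sigma^{\rho\nu})\big]. \tag{8}$$
We always have $e^{zV-\kappa_0V^2}\le e^{z^2/(4\kappa_0)}$. Moreover $Ee^{\rho Z^2/(4\kappa_0)}<\infty$, because $\kappa_0>\rho/2$. This proves (8) if $|x|>1$ or $\sigma>1$.

Otherwise, split $w_{\kappa_0}=w'+w''$ according to whether $|\sigma\xi|\le1$ or $|\sigma\xi|>1$. On the first event $|V|\le2$, so
$$Ew'=\mathbb E\big[e^{(1/2-\kappa_0)V^2};\,|\sigma\xi|\le1\big]\le1+C(x^2+\sigma^\nu).$$
Markov's inequality gives $w''\le C\sigma^\nu e^{Z^2/(4\kappa_0)}$. Hence
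$$Ew_{\kappa_0}^\rho\le(Ew')^\rho+E(w'')^\rho\le1+C(x^2+\sigma^{\rho\nu}),$$
which proves (8).

*Step 3: interpolation.* Let $\kappa=(1-\vartheta)/2+\vartheta\kappa_0$ with $0<\vartheta<1$, and put $U=\sum_\ell\min(1,x_\ell^2)$. For $k\ge1$,
$$\#\{\ell:\sigma_\ell\ge1\}\ge k/2,\qquad \sum_\ell\min(1,\sigma_\ell^{\rho\nu})\le Ck.$$
Convexity, (7) and (8) give
$$\log E\,W_\kappa(a,k)^\rho\le\big(-(1-\vartheta)c+\vartheta C\big)(U+k).$$
For a sufficiently small fixed $\vartheta$, this is at most $-c'k$. Lemma 6 with $\epsilon=c'/2$ now gives
$$ES_\kappa^\rho\le C\sum_{\mathcal N}e^{-c'k/2}\le C.$$
Take $\epsilon_0=1/2-\kappa$ and use $\rho>1/2$. ∎

We next estimate the prior mass near the truth through the Laplace transform
$$\psi(x,\sigma)=-\log\mathbb E\,e^{-V^2}.$$
We use the elementary implication
$$\sigma<1\ \text{ and }\ \phi(x,\sigma)<x^2\quad\Longrightarrow\quad|x|>1. \tag{9}$$
It holds because $x^2\le|x|^p\le|x/\sigma|^p$ when $|x|\le1$ and $\sigma<1$.

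**Lemma 8.** *Under (T$_p$),*
$$\psi(x,\sigma)\le C\big[\log(1+\sigma^\nu)+\phi(x,\sigma)\big].$$
*For the $p$-exponential density we also have*
$$\psi(x,\sigma)\ge c\big[\mathbf 1_{\{\sigma\ge1\}}+\phi(x,\sigma)\big].$$

*Proof.* Monotonicity of $f$ gives $\mathbb P(|V|\le1)\ge2\min(1,1/\sigma)f(1+|x|/\sigma)$. Therefore
$$\psi\le C\big(1+\log_+\sigma+|x/\sigma|^p\big).$$
If $\sigma\ge1$, then $|x/\sigma|^p\le1+\phi$, and the upper bound follows. If $\sigma<1$ and $\phi<x^2$, then $\phi=|x/\sigma|^p\ge1$ by (9), and it follows again. In the remaining case $\sigma<1$ and $\phi=x^2$. There (6), with $z=0$ and $\kappa=1$, gives $\psi\le x^2+\chi_1(\sigma)\le\phi+C\sigma^\nu$.

For the lower bound, (5) gives
$$\psi\ge\mathbb E(1-e^{-V^2})\ge c\min(1,\sigma^2+x^2). \tag{10}$$
Either $|V|\ge|x|/2$ or $|\sigma\xi|\ge|x|/2$. In both cases $V^2+|\xi|^p/(2p)\ge c\phi$. Since $\mathbb Ee^{|\xi|^p/(2p)}<\infty$, this gives $\psi\ge c\phi-C$. Use this bound when $\phi\ge2C/c$, and use (10) with $\phi\le x^2$ otherwise. We get $\psi\ge c'\phi$. Finally, (10) gives $\psi\ge c$ for $\sigma\ge1$. ∎

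**Proposition 9.** *Let the prior be $p$-exponential. For every $D'>0$ there are $M\ge1$ and $C$, independent of $n$ and $\theta_0$, such that*
$$E\,S_{1/2+M}\le Ce^{-D'R_n}.$$

*Proof.* For scalars $x,\sigma$,
$$Ew_{1/2+M}(Z;x,\sigma)=\mathbb Ee^{-MV^2}=e^{-\psi(\sqrt Mx,\sqrt M\sigma)}.$$
For $k\ge1$, Lemma 8 therefore gives
$$-\log EW_{1/2+M}(a,k)\ge c\Big[M^{1/(2a)}k+\sum_\ell\min\{Mx_\ell^2,|x_\ell/\sigma_\ell|^p\}\Big],$$
where $c$ does not depend on $M$.

Put $k'=M^{1/(4a)}k$. The scales belonging to $(a,k')$ are $M^{1/4}\sigma_\ell$. With $\zeta=\frac14\min(p,1/a_+)$, the bracket is thus at least
$$M^\zeta\,\Phi(a,k')\ge M^\zeta(R_n+k)/2 .$$
Choose $M$ so large that $EW_{1/2+M}(a,k)\le e^{-D'R_n-2k}$ for all $a\in A$ and $k\ge1$. Then apply Lemma 6 with $\epsilon=1$, bounding the supremum by the sum. ∎

## 4. Proof of Theorem 1

We have $\bar m(\lambda)=e^{\langle Z,x\rangle+\|x\|^2/2}\,W_{1/2}(\lambda)$. Since $W_{1/2}\le W_{1/2-\epsilon_0}$, Proposition 7 shows that $\bar m$ is almost surely bounded on $\Lambda$. The product structure and monotone convergence give
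$$\int e^{(1/2-\kappa)n\|\theta-\theta_0\|^2}\,d\Pi_\lambda(\theta\mid X)=\frac{W_\kappa(\lambda)}{W_{1/2}(\lambda)} .$$

Put $G=W_{1/2}(\hat\lambda)$ for (EB), and $G=\int W_{1/2}\,dH$ for (HB). The hierarchical posterior is the mixture of the $\Pi_\lambda(\cdot\mid X)$ with weights $W_{1/2}\,dH/G$. So for both procedures
$$\int e^{(1/2-\kappa)n\|\theta-\theta_0\|^2}\,d\Pi(\theta\mid X)\le S_\kappa/G . \tag{11}$$

**Lemma 10.** *Under (F) and (T$_p$), $E[1/G]\le e^{C_0\bar R_n}$ for a constant $C_0$.*

*Proof.* Let $\mu$ be the law of $V$. The measure $Q(dv)=e^{\psi-v^2}\mu(dv)$ is a probability measure, and $w_{1/2}=e^{-\psi}\int e^{zv+v^2/2}\,Q(dv)$. By Jensen's inequality,
$$E[1/w_{1/2}]\le e^\psi\int Ee^{-Zv-v^2/2}\,Q(dv)=e^\psi .$$
Also,
$$\sum_\ell\log(1+\sigma_\ell^\nu)\le k\int_0^\infty\log(1+y^{-a\nu})\,dy\le Ck.$$
Lemma 8 therefore gives
$$E[1/W_{1/2}(\lambda)]\le e^{C\Phi(\lambda)}. \tag{12}$$

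Choose $\lambda_0=(a_0,k_0)\in\Lambda_n$ with $\Phi_0:=\Phi(\lambda_0)\le2\bar R_n$. For (EB) we have $G\ge W_{1/2}(\lambda_0)/2$, and (12) completes the proof.

For (HB), consider
$$\mathcal U=\{(a,k):a\in A,\ |a-a_0|\le1/\Phi_0,\ ek_0\le k\le e^2k_0\}.$$
We show that $\Phi\le C\Phi_0$ on $\mathcal U$ and that $H(\mathcal U)\ge e^{-C\Phi_0}$.

First change $a_0$ to $a$, keeping $k_0$ fixed. A term of $\Phi(\lambda_0)$ that equals $x_\ell^2$ cannot increase. For any other term, either $\ell\le k_0\le\Phi_0$, or (9) gives $|x_\ell|>1$ and hence $(\ell/k_0)^{a_0p}\le\Phi_0$. In both cases $|\log(\ell/k_0)|\le C\log\Phi_0$, so $\sigma_\ell$ changes by a bounded factor. Increasing $k$ then does not increase the sum. Thus $\Phi\le C\Phi_0$ on $\mathcal U$.

Next, since $a+1/p>1$, on $\mathcal U$ we have
$$\log k_n(a)\le(1+1/\Phi_0)\log k_n(a_0)\le1+\log k_0\le\log k .$$
Hence $\tau\ge n^{-1/(2+2ap)}$, $\tau^{-p}\le k_n(a)\le k$ and $\tau^{1/a}\le k$. The conditional density of $\log k$ given $a$ is $a\tau\,\pi(\tau\mid a)$, which is therefore at least $ce^{-Ck}$ on $\mathcal U$. It follows that
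$$H(\mathcal U)\ge c\,\Phi_0^{-1}e^{-Ck_0}\ge e^{-C'\Phi_0}.$$

By the Cauchy–Schwarz inequality, $1/G\le H(\mathcal U)^{-2}\int_{\mathcal U}W_{1/2}^{-1}\,dH$. Take expectations and use (12). ∎

**Proof of (a).** By (11) and Markov's inequality,
$$\Pi(n\|\theta-\theta_0\|^2>T\mid X)\le e^{-\epsilon_0T}S_{1/2-\epsilon_0}/G.$$
A probability is at most its cube root. Hölder's inequality, Proposition 7 and Lemma 10 then bound the expectation of the left side by
$$e^{-\epsilon_0T/3}\big(ES_{1/2-\epsilon_0}^{1/2}\big)^{2/3}\big(E[1/G]\big)^{1/3}\le Ce^{(C_0\bar R_n-\epsilon_0T)/3}.$$
This is the tail bound. Integrating it and using $\bar R_n\ge1$ gives the moment bound.

**Proof of (b).** We use a uniform version of the principle that sets of very small prior mass have small posterior mass, as in [7]. Take $M$ from Proposition 9 with $D'=C_0D+3$. By (11),
$$\Pi(n\|\theta-\theta_0\|^2\le R_n/M\mid X)\le e^{R_n}S_{1/2+M}/G .$$
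A probability is at most its square root. By the Cauchy–Schwarz inequality, the expectation of the left side is at most
$$\big(e^{R_n}\cdot Ce^{-D'R_n}\cdot e^{C_0DR_n}\big)^{1/2}=C^{1/2}e^{-R_n}.$$

**Proof of (c).** Here constants may depend on $\theta_0$. Fix $\ell$ with $\theta_{0,\ell}\ne0$. If $k\le k_n(a)$, then
$$\Phi(a,k)\ge\phi(x_\ell,\sigma_\ell)\ge c\min\{n,\ n^{p/2}k_n(a)^{-ap}\}=c\,k_n(a).$$
Consequently $\Phi(a,k_n(a))\le k_n(a)+\Phi(a,k)\le C\Phi(a,k)$. If $k\ge n$, then $\Phi(a,n)\le n(1+\|\theta_0\|^2)\le C\Phi(a,k)$. These two bounds give $\bar R_n\le CR_n$.

The display and $\Phi(a,k)\ge k$ also give $R_n\ge c\,k_n(a_+)\to\infty$. ∎

## 5. Rates on Besov balls

In this section write $a=a_*$, so that $s=a+\delta$ with $\delta>0$. Put $J=\log n$ and $K=n\varepsilon_n^2$. Then
$$\sqrt n=K^{b+1/2}J^{-\eta}. \tag{13}$$
Since $0<b\le s$, we have $(a,K)\in\Lambda_n$ for large $n$. We prove two deterministic statements.

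* **(U)** $\Phi(a,K)\le CK$ for every $\theta_0\in B^\beta_{qr}(L)$.
* **(L)** Some $\theta_0\in B^\beta_{qr}(L)$ has $R_n\ge cK$.

Theorem 2(a) follows from (U) and Theorem 1(a) with $y=K$. For the truth in (L) we have $cK\le R_n\le\bar R_n\le CK$. So Theorem 1(b) applies with $D$ independent of $n$, which gives Theorem 2(b).

### Proof of (U)

We interpolate between the two entries of $\phi$, with an exponent that may depend on the block. Related interpolation arguments are used for oversmoothing $\ell_1$ regularisation in [13].

For $h\in[0,s]$ define $t_h\in[p,2]$ by $1/t_h=1/2+h\delta/s$. Write $t_h=2(1-\omega)+p\omega$ with $\omega\in[0,1]$. Then $p\omega=t_hh/s$. Bounding a minimum by a weighted geometric mean gives
$$\phi(x,\sigma)\le\big(|x|\,\sigma^{-h/s}\big)^{t_h}.$$

Let $e_j=e_j(\theta_0)$, and let $T_j$ be the contribution of the block $I_j$ to the sum in $\Phi(a,K)$. We have
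$$\|(\theta_{0,\ell})_{\ell\in I_j}\|_{t_h}\le e_j\,2^{-j\gamma+j(1/t_h-1/q)_+},\qquad \frac{ah}{s}+\frac1{t_h}=h+\frac12.$$
Together with (13), these give
$$T_j\le CK\big(J^{-\eta}K^{b-h}2^{jg(h)}e_j\big)^{t_h},\qquad g(h)=\max\Big\{h-\beta,\ \frac{ah}{s}-\gamma\Big\}. \tag{14}$$

*Case 1: there is a tie.* With $h=0$, (14) gives $T_j\le Cn2^{-2j\min(\beta,\gamma)}$. So the blocks with $j>C_1J$ contribute $O(1)$ if $C_1$ is large. On the other blocks take $h=b$, so that $t_h=t$ and $g(b)\le0$. By Hölder's inequality, or monotonicity of $\ell_r$ norms when $r\le t$,
$$\sum_{j\le C_1J}T_j\le CKJ^{-\eta t}\sum_{j\le C_1J}e_j^t\le CK .$$

*Case 2: there is no tie and $b=s$.* Then $g(s)<0$. Take $h=s$ in (14) and sum a geometric series.

*Case 3: there is no tie and $b<s$.* Exactly one of the two affine functions defining $g$ vanishes at $b$, and the other is negative there. So $g(h)=\mu(h-b)$ near $b$, with $\mu\in\{1,a/s\}$. For such $h$, (14) becomes
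$$T_j\le CK\,(2^{\mu j}/K)^{(h-b)t_h}.$$
Use a fixed $h$ slightly above $b$ when $2^{\mu j}\le K$, and a fixed $h$ slightly below $b$ otherwise. Both geometric series sum to $O(K)$.

This proves (U). ∎

### Proof of (L)

It suffices to find $\theta_0$ of bounded Besov norm such that
$$\sum_\ell\phi\big(x_\ell,(K/\ell)^{a'}\big)\ge cK\qquad\text{for every }a'\in A. \tag{15}$$
Indeed, multiplying $\theta_0$ by a small constant puts it in $B^\beta_{qr}(L)$ and only changes $c$. Then $\Phi(a',k)\ge cK$ for $k\le K$ by monotonicity, while $\Phi(a',k)\ge K$ for $k\ge K$.

We build $x$ from blocks. A block of type $(N,m,z)$ is a block $I_j$ of length $N=2^j$ on which $m\le N$ entries of $x$ equal $z$ and the rest are zero. Its Besov weight is
$$e_j=n^{-1/2}N^\gamma m^{1/q}z,$$
and its contribution to (15) is at least
$$m\min\{z^2,\ z^p(N/K)^{a'p}\}. \tag{16}$$
The quantity (16) is nondecreasing in $a'$ if $N\ge K$, and nonincreasing in $a'$ if $N\le K$.

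Since $a$ is the point of $A$ nearest to $\gamma$,
$$a<\gamma\ \Rightarrow\ a=a_+,\qquad\qquad a>\gamma\ \Rightarrow\ a=a_-. \tag{17}$$
We also use the identity $s+1/2-a=1/p$.

**The case $\eta=0$.** Each of the following blocks has $e_j\asymp1$, by (13).

1. If $b=\beta$, take $N\in[K,2K)$, $m=N$ and $z=1$. Then (16) is at least $K$ for every $a'$.
2. If $b=s$, take $N=m=1$ and $z=\sqrt n$. For $a'\le a$, (16) is at least $\min\{n,K^{p(s+1/2-a)}\}=K$.
3. If $b=\gamma s/a$, take $N\in[K^{s/a},2K^{s/a})$, $m=1$ and $z=\sqrt K$. For $a'\ge a$, (16) is at least $\min\{K,K^{p(1/2+s-a)}\}=K$.

If $b=\beta$, the first block proves (15). Suppose $b<\beta$. If $a<\gamma$, then $b=s$, and the second block suffices by (17). If $a>\gamma$, then $b=\gamma s/a$, and the third block suffices by (17). If $a=\gamma$, use the second and third blocks together.

**The case $\eta>0$.** Now there is a tie, and $\sqrt n=K^{b+1/2}J^{1/r-1/t}$. In each construction below we use $\asymp J$ blocks, each with $e_j\asymp J^{-1/r}$. The Besov norm is therefore bounded. It remains to find, for each $a'$, at least $cJ$ blocks that each contribute at least $K/J$.

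*Subcase $a=\gamma$.* The tie forces $b=s$, so $t=p$. Take all dyadic $N$ with $1\le N\le K^{(1+s/a)/2}$, and set
$$m=1,\qquad z=(K/J)^{1/p}(K/N)^a .$$
Then $e_j=J^{-1/r}$. For large $n$,
$$z^2\ge K^{1+\delta}J^{-2/p}\ge K,\qquad z^p(N/K)^{a'p}=\frac KJ\,(N/K)^{(a'-a)p}.$$
There are $\asymp J$ blocks on each side of $K$. Use those with $N\ge K$ if $a'\ge a$, and those with $N\le K$ if $a'\le a$.

*Subcase $a<\gamma$.* The tie forces $b=\beta=s$, so $t=p$. By (17), every $a'\in A$ satisfies $a'\le a$. Take all dyadic $N$ with $1\le N\le\sqrt K$, and set
$$m=N,\qquad z=J^{-1/p}(K/N)^{\beta+1/2}.$$
Then $e_j=J^{-1/r}$. For large $n$,
$$mz^2\ge K^{1+\beta}J^{-2/p}\ge K,\qquad mz^p(N/K)^{a'p}\ge mz^p(N/K)^{ap}=K/J .$$

*Subcase $a>\gamma$.* The tie forces $b=\beta=\gamma s/a$. Hence
$$\frac1q-\frac12=\beta-\gamma=\frac{\gamma\delta}{a}=\frac{b\delta}{s},$$
so $t=q$. By (17), every $a'\in A$ satisfies $a'\ge a$. Take all dyadic $N$ with $K\le N\le K^{1+\delta/(2a)}$, and set
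$$z=(N/K)^{a/(2\delta)},\qquad m=\lceil K/(Jz^2)\rceil .$$
Since $1\le z^2\le\sqrt K$, for large $n$ we have $m\asymp K/(Jz^2)$ and $m\le N$. Since $z^{1-2/q}=(N/K)^{-\gamma}$,
$$e_j\asymp n^{-1/2}K^{\gamma+1/q}J^{-1/q}=J^{-1/r}.$$
Finally, $z^{2-p}=(N/K)^{ap}$. So for $a'\ge a$, (16) equals $mz^2\ge K/J$.

This proves (15) in every case, and completes the proof of Theorem 2. ∎

### Proof of Corollary 3

We have
$$\min\{s,\gamma s/a\}\le\gamma+\delta=\beta+\frac1p-\frac1q,$$
with equality exactly when $a=\gamma$, that is, when $\gamma\in A$. This proves (iii).

If $q=p$, then $\gamma\in A$ is equivalent to $\underline\alpha+1/p\le\beta\le\bar\alpha+1/p$. In that case all three entries in (3) equal $\beta$, and $t=p$. Otherwise $b<\beta$. This proves (ii).

For (i), it suffices to show that $\min\{s,\gamma s/a\}>\beta$, since then $b=\beta$ and there is no tie.

* If $\gamma\in A$, the minimum is $\beta+1/p-1/q>\beta$.
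* If $\gamma>a_+$, the minimum is $s=\bar\alpha+1/p>\beta$.
* If $\gamma<a_-$, the minimum is $\gamma s/a$, with $s=\underline\alpha+1/p$. The inequality $\gamma s>\beta a$ is equivalent to $\beta\delta>(1/q-1/2)s$, which follows from (4). ∎

### Proof of Theorem 4

Here $A=\{a\}$. The procedure does not involve $p$, and it satisfies (EB) or (HB) for every $p\in(0,2)$. Given $\beta$ and $q$, choose $p$ so small that $s=a+1/p-1/2$ satisfies $s>\beta$ and $\gamma s/a>\beta$. Then $b=\beta$, there is no tie, and Theorem 2(a) gives the claim.

It remains to check the two examples. Both densities are even, decreasing on $(0,\infty)$, and bounded below by a multiple of a negative power of $1+|u|$. So they satisfy (T$_p$) for every $p>0$.

For the Student density,
$$\log f(e^y)=\text{const}-\tfrac{d+1}2\log(1+e^{2y}/d)$$
is concave, and all moments of order $\nu<d$ are finite. Thus (F) holds when $a>\max(1/2,1/d)$.

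A horseshoe variable is the product of independent standard normal and half-Cauchy variables. Its moments of order $\nu<1$ are finite. The logarithms of the absolute values of the two factors have log-concave densities, proportional to $\exp(y-e^{2y}/2)$ and $1/\cosh y$. Their convolution $2e^yf(e^y)$ is therefore log-concave. Thus (F) holds when $a>1$. ∎
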